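\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,marginratio={1:1},scale={0.72,0.74}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathrm{1\mkern-4mu I}}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vr}{\mathrm{r}}
\newcommand{\vs}{\mathrm{s}}
\newcommand{\vt}{\mathrm{t}}
\newcommand{\vu}{\mathrm{u}}
\newcommand{\vv}{\mathrm{v}}
\newcommand{\vk}{\mathrm{k}}
\newcommand{\mx}{\mathsf{x}}
\newcommand{\my}{\mathsf{y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title[Kemperman's formula for additive L\'evy fields]
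{A pathwise proof of Kemperman's formula for spectrally positive additive L\'evy fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Additive L\'evy field, multivariate first hitting time, cyclic lemma, Kemperman's formula.}
\subjclass[2020]{60G51, 60G60}

\begin{document}

\begin{abstract}
A spectrally positive additive L\'evy field is a sum of $d$ independent $\R^d$-valued L\'evy
processes, each run with its own time parameter, where the $j$-th process has no negative jumps
and only its $j$-th coordinate may decrease. Chaumont and Marolleau described the law of the first
hitting times of such a field by a Kemperman-type formula which involves a determinant. We give a
short and self-contained proof of this formula. It rests on a cyclic lemma for deterministic paths
in continuous time, in which the determinant appears as the volume of a fundamental cell of a
lattice. The proof needs neither a discrete approximation nor the Laplace exponent of the hitting
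times, and it shows that the formula holds for every such field.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Take $d$ independent $\R^d$-valued L\'evy processes ${\rm X}^{(j)}={}^t(X^{1,j},\dots,X^{d,j})$
started from $0$. Assume that $X^{j,j}$ has no negative jumps and that $X^{i,j}$ is a subordinator
when $i\neq j$. With $\one={}^t(1,\dots,1)$, set
\[\X_\vt=(X^{i,j}_{t_j})_{1\le i,j\le d},\qquad
\mathbf{X}_\vt=\X_\vt\cdot\one={\rm X}^{(1)}_{t_1}+\dots+{\rm X}^{(d)}_{t_d},\qquad \vt\in\R_+^d.\]
Following Chaumont and Marolleau \cite{cm}, we call either field a spectrally positive additive
L\'evy field (spaLf). These fields drive the Lamperti representation of multitype continuous state
branching processes, see \cite{cpu}. If $\mathbf{X}$ visits the level $-\vr$, where $\vr\in\R_+^d$,
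then it does so at a first time $\T_\vr$ for the coordinatewise order. The main result of
\cite{cm} identifies the measure $\p(\T_\vr\in\dd\vt,\,\X_\vt\in\dd\mx)\,\dd\vr$ with the image of
\[\frac{\det(-\mx)}{t_1\cdots t_d}\,\ind_{\{\mx\cdot\one\le0\}}\,\p(\X_\vt\in\dd\mx)\,\dd\vt\]
under $(\vt,\mx)\mapsto(\vt,\mx,-\mx\cdot\one)$. Our purpose is to prove this result by an
elementary argument on paths.\\

For $d=1$ this is the identity of Kemperman and Kendall, see Corollary VII.3 in \cite{be}. Short
proofs of that case were given by Borovkov and Burq \cite{bb}, through a change of measure, and by
Chaumont and Ma{\l}ecki \cite{cma}, through a continuous time ballot theorem. For random walks and
general $d$, the formula is due to Chaumont and Liu \cite{cl}, who obtain it from a multivariate
version of the cyclic lemma of Dvoretzky and Motzkin \cite{dm}; a multitype cyclic lemma was also
found by Bacher and Schaeffer \cite{bs}. For spaLf's with $d\ge2$, the only earlier proof we know
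of is that of \cite{cm}. It first determines the Laplace exponent of $(\T_\vr,\X_{\T_\vr})$, by
means of Esscher transforms, Perron--Frobenius theory and multiparameter optional sampling. It
then transfers the formula of \cite{cl} to lattice valued L\'evy processes and passes to the limit
in Laplace transforms. None of these steps is used below.\\

In Section \ref{sec:det} we construct the first hitting times of deterministic paths and prove a
cyclic lemma in continuous time. The idea is to repeat the increments of the $j$-th path with period
$t_j$ along the whole real line. If $A$ is the matrix of increments over one period, then moving the
level by the $j$-th column of $A$ delays the first hitting time by $t_j$ in its $j$-th coordinate.
Hence a cell of levels, of volume $\det(-A)$, corresponds to a cell of times, of volume
$t_1\cdots t_d$, and the density in the formula is the ratio of these two volumes. In Section
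\ref{sec:levy} we state the formula as Theorem \ref{main} and derive it from the invariance of
L\'evy processes under cyclic shifts. Periodic extension and averaging over shifts are classical
tools for ballot theorems in dimension one, see \cite{ta,ka}. Reading a determinant as the size of
a lattice cell is borrowed from the enumeration of recurrent sandpiles by Dhar \cite{dh}, see also
Bond and Levine \cite{bl}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A cyclic lemma in the deterministic setting}\label{sec:det}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Write $[d]=\{1,\dots,d\}$, let ${\rm e}_j$ be the $j$-th unit vector and let $\Leb$ be Lebesgue
measure on $\R^d$. The notations $\vs\le\vt$, $\vs\wedge\vt$, $[\vs,\vt]$ and $[\vs,\vt)$ are
understood coordinatewise, and $\vs\ll\vt$ means that $s_i<t_i$ for every $i$. It will be
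convenient to work with left continuous paths.

\begin{definition}
For $I=\R_+$ or $I=\R$, let $\mathcal{E}_d(I)$ be the set of families $\mx=(x^{i,j})_{i,j\in[d]}$
of real functions on $I$ which vanish at $0$, are left continuous with right limits, and satisfy:
\begin{itemize}
\item[$(i)$] $x^{i,i}(a+)\ge x^{i,i}(a)$ for all $i\in[d]$ and $a\in I$,
\item[$(ii)$] $x^{i,j}$ is non decreasing for $i\neq j$.
\end{itemize}
For $\vs\in I^d$ we set $\mx_\vs=(x^{i,j}(s_j))_{i,j\in[d]}$ and
$\bx_\vs=(\bx^i_\vs)_{i\in[d]}=\mx_\vs\cdot\one$.
\end{definition}

\noindent Thus $\bx^i_\vs$ is lower semicontinuous in $\vs$, left continuous in $s_i$, and non
decreasing in $s_j$ for $j\neq i$. For $\vr\in I^d$, put
\[S_\vr=\{\vs\in I^d:\bx_\vs\le-\vr\}.\]
When $S_\vr$ has a least element, we denote it by $\T_\vr(\mx)=(T^{(1)}_\vr,\dots,T^{(d)}_\vr)$ if
$I=\R_+$, and by $\tau_\vr(\mx)$ if $I=\R$. When $I=\R_+$ and $S_\vr$ is empty, we say that
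$\T_\vr(\mx)$ is not finite. For a path on $\R$, $\T_\vr$ refers to its restriction to $\R_+$. The
first assertion below is a variant of Lemma 2.1 in \cite{cm}, which we prove afresh.

\begin{lemma}\label{least}
Let $\mx\in\mathcal{E}_d(I)$.
\begin{itemize}
\item[$1.$] If $S_\vr$ is non empty and bounded below, then it has a least element $\vs$, and
$\bx_\vs=-\vr$.
\item[$2.$] Let $I=\R_+$. For almost every $\vr$ such that $\T_\vr$ is finite, $\T_\vr\gg0$ and
$\vs\mapsto\mx_\vs$ is continuous at $\T_\vr$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $S_\vr$ is closed, by lower semicontinuity. It is also stable under $\wedge$: if
$\vs,\vs'\in S_\vr$ and, say, $s_i\le s'_i$, then $\bx^i_{\vs\wedge\vs'}\le\bx^i_\vs\le-r_i$. So it
contains a non increasing sequence along which each coordinate tends to its infimum over $S_\vr$,
and the limit $\vs$ is the least element. Suppose that $\bx^i_\vs<-r_i$. When $I=\R_+$ this forces
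$s_i>0$, since otherwise $\bx^i_\vs\ge0$. We may therefore lower $s_i$ slightly. This preserves the
$i$-th inequality by left continuity and the others by monotonicity, against the minimality of
$\vs$. Assertion 1 follows.

Now let $\vr'=\vr+\varepsilon{\rm e}_j$ with $\varepsilon>0$ and $\T_{\vr'}$ finite, so that
$\T_\vr\le\T_{\vr'}$. If $T^{(j)}_\vr=T^{(j)}_{\vr'}$, then monotonicity gives
$-r_j=\bx^j_{\T_\vr}\le\bx^j_{\T_{\vr'}}=-r_j-\varepsilon$, which is absurd. Hence, for each
$a\ge0$, the set $\{\vr:\T_\vr\mbox{ is finite},\,T^{(j)}_\vr=a\}$ meets every line parallel to
${\rm e}_j$ at most once, and it is negligible by Fubini's theorem. Taking for $a$ the value $0$
and the countably many discontinuity times of the $x^{i,j}$ gives assertion 2.
\end{proof}

\noindent There is no difficulty with measurability. Indeed, $S_\vr$ meets a compact box if and
only if the infimum of $\max_i(\bx^i_\vs+r_i)$ over this box is non positive, and by left
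continuity this infimum can be computed on a countable set.\\

Let $A$ be a matrix with non negative off-diagonal entries such that $A\cdot\one\ll0$. For every
$a\ge0$, the matrix $a\,{\rm Id}-A$ is strictly diagonally dominant, hence invertible. Its
determinant is positive for large $a$, so $\det(-A)>0$. By continuity, $\det(-A)\ge0$ if we only
have $A\cdot\one\le0$.

Given $\vt\gg0$, we say that $\my\in\mathcal{E}_d(\R)$ has \emph{$\vt$-periodic increments} if
$y^{i,j}(a+t_j)=y^{i,j}(a)+y^{i,j}(t_j)$ for all $i,j$ and $a$. For $\vu\in\R^d$ and $h>0$, we
define the shifted path and the largest drop within time $h$ by
\[(\theta_\vu\my)_\vs=\my_{\vu+\vs}-\my_\vu,\qquad
w_h(\my)=\sup\{y^{i,i}(a)-y^{i,i}(b):i\in[d],\;a\le b\le a+h\}.\]
Shifts preserve the $\vt$-periodicity of the increments, the matrix $\my_\vt$ and the number
$w_h(\my)$.

\begin{lemma}[Cyclic lemma]\label{cyclic}
Let $\my\in\mathcal{E}_d(\R)$ have $\vt$-periodic increments and set $A=\my_\vt$. Let
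$0<h\le\min_jt_j$ and $B=\prod_{j}(t_j-h,t_j]$. If $A\cdot\one\ll-w_h(\my)\one$, then
\[\int_{[0,\vt)}\Leb\{\vr\in\R_+^d:\T_\vr(\theta_\vu\my)\in B\}\,\dd\vu=h^d\det(-A).\]
\end{lemma}

\begin{proof}
Choose $\delta>w_h(\my)$ such that $A\cdot\one\le-\delta\one$. Then
\begin{align}
\by_{\vs+n\vt}&\le\by_\vs-n\delta\one&&\mbox{for all integers $n\ge0$},\label{period}\\
\by_{\vs'}&\le\by_\vs+\delta\one&&\mbox{whenever $\vs-h\one\le\vs'\le\vs$}.\label{drop}
\end{align}

Let us first check that $\tau_\vr=\tau_\vr(\my)$ exists for every $\vr\in\R^d$. By (\ref{period}),
the set $S_\vr\subset\R^d$ contains $n\vt$ for large $n$. If $\vs\in S_\vr\setminus\R_+^d$, let
$n\ge1$ be the first integer for which $\vs'=\vs+n\vt$ belongs to $\R_+^d$. Then
\begin{equation}\label{lift}
\vs'\ge0,\qquad\by_{\vs'}\le-\vr-n\delta\one,\qquad s'_i<t_i\;\mbox{ for some }i\in[d].
\end{equation}
It follows that $\inf_{[0,t_i]}y^{i,i}\le\by^i_{\vs'}\le-r_i-n\delta$, which bounds $n$
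independently of $\vs$. As $\vs\ge-n\vt$, the set $S_\vr$ is bounded below and Lemma \ref{least}
applies.

Next we claim that
\begin{equation}\label{same}
\{\vr\in\R_+^d:\T_\vr(\my)\in B\}=\{\vr\in\R^d:\tau_\vr\in B\}.
\end{equation}
If $\tau_\vr\in B$, then (\ref{drop}) gives $-\vr=\by_{\tau_\vr}\le\by_\vt+\delta\one\le0$. So
$\vr\ge0$, and $\T_\vr(\my)=\tau_\vr$ because $\tau_\vr\ge0$. Conversely, let $\vr\ge0$ and
$\T_\vr(\my)\in B$. It is enough to show that $\tau_\vr\ge0$, for then $\tau_\vr=\T_\vr(\my)$. If
this fails, take $\vs'$ and $i$ as in (\ref{lift}) with $\vs=\tau_\vr$, and lower $s'_i$ to
$s'_i\wedge(t_i-h)$. This coordinate moves by at most $h$, so by (\ref{drop}) the new point
$\vs''\ge0$ satisfies $\by_{\vs''}\le-\vr$. Hence $T^{(i)}_\vr\le t_i-h$, which contradicts
$\T_\vr(\my)\in B$ and proves (\ref{same}).

The path $\theta_\vu\my$ satisfies the same assumptions as $\my$, and
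$\tau_\vr(\theta_\vu\my)=\tau_{\vr-\by_\vu}-\vu$. By (\ref{same}) and the translation invariance of
Lebesgue measure,
\[\Leb\{\vr\in\R_+^d:\T_\vr(\theta_\vu\my)\in B\}=\Leb\{\vr\in\R^d:\tau_\vr\in\vu+B\}.\]

Finally, for $\vk\in\Z^d$ write $\vk\vt=(k_1t_1,\dots,k_dt_d)$. Since
$\by_{\vs+\vk\vt}=\by_\vs+A\vk$, we have
\[\tau_{\vr-A\vk}=\tau_\vr+\vk\vt.\]
The cell $P=-A[0,1)^d$ has volume $\det(-A)$. Its translates $P-A\vk$ tile $\R^d$, and so do the
boxes $[0,\vt)-\vk\vt$. Therefore
\begin{align*}
\int_{[0,\vt)}\Leb\{\vr\in\R^d:\tau_\vr\in\vu+B\}\,\dd\vu
&=\int_P\sum_{\vk\in\Z^d}\int_{[0,\vt)}\ind_{\{\vu-\vk\vt\in\tau_\vr-B\}}\,\dd\vu\,\dd\vr\\
&=\Leb(P)\Leb(B)=h^d\det(-A).\qedhere
\end{align*}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{On the law of $(\T_\vr,\X_{\T_\vr})$}\label{sec:levy}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

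Let $\X$ be a spaLf and let $\mx\in\mathcal{E}_d(\R_+)$ be its left continuous version, that is
$x^{i,j}(a)=X^{i,j}_{a-}$ and $x^{i,j}(0)=0$. For fixed $\vt$ we have $\mx_\vt=\X_\vt$ almost
surely. We set $\T_\vr=\T_\vr(\mx)$.

In \cite{cm}, the first hitting time is defined as the smallest $\vs\in[0,\infty]^d$ such that
$\bx^i_\vs=-r_i$ whenever $s_i<\infty$. The two definitions give the same event
$\{\T_\vr\in\R_+^d\}$ and the same value on it. Indeed, if $S_\vr$ is empty, these equations have no
finite solution. Otherwise our $\T_\vr$ is a solution, and any solution $\vs$ satisfies
$\vs\wedge\T_\vr\in S_\vr$, as in the proof of Lemma \ref{least}, so that $\vs\ge\T_\vr$.

Let $\widehat{M}_d(\R)$ be the set of matrices $A\in M_d(\R)$ with non negative off-diagonal entries
and $A\cdot\one\le0$. Recall that $\det(-A)\ge0$ on this set.

\begin{theorem}\label{main}
For every spaLf and every Borel function $f\ge0$ on $\R_+^d\times M_d(\R)\times\R^d$,
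\begin{multline}\label{kemp}
\int_{\R_+^d}\e\Big[f(\T_\vr,\X_{\T_\vr},\vr)\,\ind_{\{\T_\vr\in\R_+^d\}}\Big]\,\dd\vr\\
=\int_{(0,\infty)^d}\e\Big[f(\vt,\X_\vt,-\X_\vt\cdot\one)\,\frac{\det(-\X_\vt)}{t_1\cdots t_d}\,
\ind_{\{\X_\vt\in\widehat{M}_d(\R)\}}\Big]\,\dd\vt.
\end{multline}
\end{theorem}

\noindent This is the identity between measures described in the introduction. It is Theorem 4.2 in
the first arXiv version of \cite{cm}, where it is stated under the hypothesis $(H)$ that the Laplace
exponents of the ${\rm X}^{(j)}$ are all positive at some common point. We make no such assumption.
The Laplace transform identity of that theorem is the case
\[f(\vt,A,\vr)=\exp\Big(-\langle\alpha,\vr\rangle-\langle\lambda,\vt\rangle
-\sum_{i,j}\mu_{i,j}A_{i,j}\Big)\]
of (\ref{kemp}). It thus holds in $[0,\infty]$ for all $\alpha,\lambda\in\R^d$ and $\mu\in M_d(\R)$.\\

We shall use two standard facts about L\'evy processes. First, exchanging the pieces of the path
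over $[0,u]$ and $[u,t]$ does not change its law on $[0,t]$, because the increments are independent
and stationary. Second, if a real L\'evy process $Y$ has no negative jumps, then
$\e[e^{-Y_a}]=e^{\kappa a}$ for some $\kappa\in\R$, see Section VII.1 of \cite{be}. Doob's maximal
inequality for the martingale $e^{-Y_a-\kappa a}$ then gives
$\p(\sup_{a\le C}(-Y_a)>z)\le e^{C|\kappa|-z}$, so this supremum is integrable.

\begin{proof}[Proof of Theorem $\ref{main}$]
By Lemma \ref{least}, for every path and almost every $\vr$ such that $\T_\vr$ is finite,
\begin{equation}\label{generic}
\vr\gg0,\qquad\T_\vr\gg0,\qquad\mx\mbox{ is continuous at }\T_\vr,\qquad\X_{\T_\vr}\cdot\one=-\vr.
\end{equation}
So it suffices to treat functions $f(\vt,A)$ on $(0,\infty)^d\times M_d(\R)$. Assume for now that
$f\ge0$ is continuous with compact support, and choose $0<c<C$ such that $f(\vt,\cdot)=0$ for
$\vt\notin[c,C]^d$.\\

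\noindent\emph{Averaging over shifts.} Let $0<h\le c$. For $\vt\in[c,C]^d$, let
$\my^\vt\in\mathcal{E}_d(\R)$ be the path with $\vt$-periodic increments which agrees with $\mx$ on
$[0,\vt]$, and set
\[g_h(\vt)=f(\vt,\mx_\vt)\,\ind_{\{\bx_\vt\ll-w_h(\my^\vt)\one\}}.\]
For other $\vt$, set $g_h(\vt)=0$. Fix $\vt\in[c,C]^d$ and $B=\prod_j(t_j-h,t_j]$. Whether
$\T_\vr\in B$ depends only on the path on $[0,\vt]$, so this event is $\{\T_\vr(\my^\vt)\in B\}$.
The columns of $\mx$ are independent L\'evy processes, hence $\theta_\vu\my^\vt$ has the same law as
$\my^\vt$ for each $\vu\in[0,\vt)$. Moreover $g_h(\vt)$ is a shift invariant function of $\my^\vt$.
Averaging over $\vu$ and applying Lemma \ref{cyclic}, we get
\[\e\big[g_h(\vt)\Leb\{\vr\in\R_+^d:\T_\vr\in B\}\big]
=h^d\,\e\Big[g_h(\vt)\,\frac{\det(-\mx_\vt)}{t_1\cdots t_d}\Big].\]
Now $\T_\vr\in B$ means that $\vt=\T_\vr+h\vv$ with $\vv\in[0,1)^d$. Dividing by $h^d$ and
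integrating in $\vt$ therefore yields
\begin{equation}\label{exact}
\e\int_{\{\vr:\,\T_\vr\in\R_+^d\}}\int_{[0,1)^d}g_h(\T_\vr+h\vv)\,\dd\vv\,\dd\vr
=\int_{(0,\infty)^d}\e\Big[g_h(\vt)\,\frac{\det(-\mx_\vt)}{t_1\cdots t_d}\Big]\,\dd\vt.
\end{equation}

\noindent\emph{Letting $h$ tend to $0$.} Put
\[\varepsilon_h=\sup\{x^{i,i}(a)-x^{i,i}(b):i\in[d],\;0\le a\le b\le C,\;b-a\le h\}.\]
If $a_n\le b_n$ both converge to $a$, then the only possible limit points of
$x^{i,i}(a_n)-x^{i,i}(b_n)$ are $0$ and $x^{i,i}(a)-x^{i,i}(a+)\le0$. By compactness,
$\varepsilon_h\to0$. An interval of length at most $h$ is cut by $t_i\Z$ into at most two pieces, so
$w_h(\my^\vt)\le2\varepsilon_h$ for all $\vt\in[c,C]^d$.

As $h\downarrow0$, it follows that $g_h(\vt)$ increases to $f(\vt,\mx_\vt)\ind_{\{\bx_\vt\ll0\}}$,
and monotone convergence applies to the right-hand side of (\ref{exact}). On the left-hand side,
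(\ref{generic}) gives $\mx_{\T_\vr+h\vv}\to\X_{\T_\vr}$ and $\bx_{\T_\vr+h\vv}\to-\vr\ll0$, whence
$g_h(\T_\vr+h\vv)\to f(\T_\vr,\X_{\T_\vr})$. This integrand is at most $\sup f$, and it vanishes
unless $\T_\vr\le C\one$. In that case
\[r_i=-\bx^i_{\T_\vr}\le m_i:=\sup_{a\le C}(-X^{i,i}_a),\qquad i\in[d].\]
The $m_i$ are independent and integrable, so $\e[m_1\cdots m_d]<\infty$ and dominated convergence
applies. We obtain
\begin{equation}\label{open}
\int_{\R_+^d}\e\Big[f(\T_\vr,\X_{\T_\vr})\,\ind_{\{\T_\vr\in\R_+^d\}}\Big]\dd\vr
=\int_{(0,\infty)^d}\e\Big[f(\vt,\X_\vt)\,\frac{\det(-\X_\vt)}{t_1\cdots t_d}\,
\ind_{\{\mathbf{X}_\vt\ll0\}}\Big]\dd\vt,
\end{equation}
and both sides are finite. Thus they define the same Radon measure on
$(0,\infty)^d\times M_d(\R)$, and (\ref{open}) extends to every Borel function $f\ge0$.\\

\noindent\emph{The boundary.} It remains to replace $\{\mathbf{X}_\vt\ll0\}$ by
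$\{\mathbf{X}_\vt\le0\}=\{\X_\vt\in\widehat{M}_d(\R)\}$ in (\ref{open}). If the $i$-th row of
$\X_\vt$ sums to zero and $\det(-\X_\vt)\neq0$, then this row is not null, so
\[X^{i,i}_{t_i}=-Z<0,\qquad\mbox{where}\quad Z=\sum_{j\neq i}X^{i,j}_{t_j}.\]
We show that this event has probability zero for almost every $\vt$. Fix $z>0$ and apply
(\ref{open}), with $d=1$, to the process $X^{i,i}$ and the function $f(a,x)=\ind_{\{x=-z\}}$. The
left-hand side vanishes by the last equality in (\ref{generic}). Hence $\p(X^{i,i}_a=-z)=0$ for
almost every $a$. Since $Z$ is independent of $X^{i,i}$ and does not involve $t_i$, Fubini's theorem
gives $\int_0^\infty\p(X^{i,i}_{t_i}=-Z<0)\,\dd t_i=0$ for all $(t_j)_{j\neq i}$. This proves
(\ref{kemp}).
\end{proof}

\end{document}
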